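\documentclass[12pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{quess}[defi]{Questions}
\newtheorem*{thm*}{Theorem}
\newtheorem*{ques*}{Question}

\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}

\numberwithin{equation}{section}

\newcommand{\oo}{\mathcal O}
\newcommand{\mf}{\mathfrak}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\qq}{\mathbb Q}
\newcommand{\zz}{\mathbb Z}
\newcommand{\Nm}{\mathrm N}
\newcommand{\dv}{\mathrel{|_M}}
\DeclareMathOperator{\sgn}{sgn}

\title{Failure of integral Springer's Theorem is undecidable}
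\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm can tell whether a given positive definite
quadratic form over $\zz$ represents a given integer over the ring of
integers of some totally real field of odd degree. This remains true for
forms of a fixed large rank and over every totally real base field. Along
the way we show that $96^2$ times any totally positive algebraic integer
becomes a sum of twelve integral squares in a totally real extension of
odd degree.
\end{abstract}

\maketitle

\section{Introduction}

By Springer's Theorem \cite{Spr52}, an element of a field $K$ which is not
represented by a quadratic form over $K$ is not represented over any
extension of odd degree either. Now let $K$ be a number field and $Q$ a
quadratic form over $\oo_K$, and write $Q(R)$ for the set of values of $Q$
on a ring $R$. The \emph{integral Springer's Theorem for representations}
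(ISTR) is the assertion that $Q(\oo_L)\cap\oo_K=Q(\oo_K)$ whenever $[L:K]$
is odd. It holds for indefinite forms of rank at least $3$, by the work of
Xu \cite{Xu99} and He \cite{He}; see \cite{HLX} for a version over Dedekind
domains.

Daans, Kala, Kr\'asensk\'y and Yatsyna \cite{DKKY} showed that ISTR can fail
for positive definite forms, even when $L$ is totally real. For instance,
$X^2+71Y^2$ represents $232$ over the integers of the cubic field of
discriminant $49$, but not over $\zz$. They also found that
$X^2+2Y^2+5Z^2+5W^2$ does not represent $15$ over the integers of any
totally real field of odd degree, although there is no local obstruction.
One would like to have a criterion which separates these two kinds of
behaviour.

\begin{ques*}
Let $K$ be a totally real number field, $Q$ a positive definite quadratic
form over $\oo_K$, and $a\in\oo_K\setminus Q(\oo_K)$.

How can one tell whether $a\in Q(\oo_L)$ for some totally real extension
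$L/K$ of odd degree?
\end{ques*}

The neighbouring problems are all tractable. If the degree of $L$ is bounded
in advance, a finite search suffices, cf.\ \cite[Theorem~3.1]{DKKY}. If $L$
need not be totally real and $Q$ has rank at least $4$, the answer is given
by local conditions \cite[Theorem~2.3 and Proposition~2.4]{DKKY}. And for a
fixed $Q$ of rank at least $5$, only finitely many $a$, up to squares of
units, are in doubt \cite[Proposition~3.2]{DKKY}. Our main result is that the
Question itself admits no algorithmic answer.

\begin{thm*}[see Theorem~\ref{T:main} and Corollary~\ref{C:undecidable}]
There is an absolute constant $n_0$ such that the following holds for every
$n\geq n_0$ and every totally real number field $K$.

No algorithm decides, given a positive definite quadratic form
$Q\in\zz[X_1,\dots,X_n]$ and a positive integer $a\notin Q(\oo_K)$, whether
$a\in Q(\oo_L)$ for some totally real extension $L/K$ of odd degree.
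\end{thm*}

More precisely, we attach to each Diophantine equation a pair $(Q,a)$ for
which ISTR fails in a totally real extension if and only if the equation has
a solution in $\zz$. It follows that the least degree in which a failure
occurs is not bounded by any computable function of $Q$ and $a$. It also
follows that there is a ring of totally real algebraic integers over which
Hilbert's tenth problem is unsolvable already for one positive definite
quadratic equation (Corollary~\ref{C:ring}).

This should be compared with Siegel's theorem that a single quadratic
equation over $\zz$ is decidable \cite{Sie72}, and with Rumely's theorem that
arbitrary systems of equations over the ring of all algebraic integers are
decidable \cite{Rum86}. On the negative side, J.~Robinson \cite{JRob62} used
Kronecker's Theorem to show that the first-order theory of the ring of all
totally real integers is undecidable; see \cite{JV08,MRS,CSpr} for later
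first-order results on rings of integers of infinite degree. Hilbert's tenth
problem is also unsolvable over the ring of integers of every number field
\cite{KP,ABHS}. These results use universal quantifiers or unknowns of
unbounded size. In our problem neither is available: all conjugates of a
solution lie on one given ellipsoid, and only the degree is unbounded.

We therefore store integers in degrees. The number $p-1$, for a prime $p$, is
encoded by a root of unity $\zeta$ of order $p$, and it is read off from the
geometric mean of the conjugates of $|1-\rho\zeta|$, where $0<\rho<1$ is
rational. Products of such numbers are read off from products of roots of
unity. All these means tend to $1$ as the primes grow, so the main task is to
compare them \emph{exactly}, by means of a fixed number of bounded unknowns.

After collecting some known facts in Section~\ref{S:background}, we construct
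in Section~\ref{S:odd} totally real integers of odd degree with prescribed
archimedean and congruence properties. In Section~\ref{S:squares} we use them
to prove the following result, which lets us replace a bounded system of
equations and inequalities by a single definite form.

\begin{thm*}[see Theorem~\ref{T:twelve}]
Let $F$ be a totally real number field and $\alpha\in\oo_F$ totally positive.
Then $96^2\alpha$ is a sum of twelve squares in $\oo_L$ for some totally real
extension $L/F$ of odd degree.
\end{thm*}

The extension cannot be dispensed with: in each degree, the conclusion holds
with $L=F$ for all $\alpha$ in only finitely many fields $F$ \cite{KY23}. The
exact comparison of geometric means is carried out in Section~\ref{S:norms},
and the main theorem is proved in Section~\ref{S:undecidable}. In a different
setting, comparisons of heights were used to obtain undecidability by
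Garcia-Fritz, Pasten and Vidaux \cite{GPV}.

\section{Background}\label{S:background}

All number fields are subfields of $\cc$, and $\Delta_F$ is the discriminant
of $F$. The \emph{house} of an algebraic number is the largest absolute value
of its conjugates. For $\alpha\in F^\times$ we put
\[
\|\alpha\|=|\Nm_{F/\qq}(\alpha)|^{1/[F:\qq]}.
\]
This is the geometric mean of the absolute values of the conjugates of
$\alpha$; it is multiplicative and independent of $F$. For a prime $\mf p$
above a rational prime $p$, we normalize the valuation by $v_{\mf p}(p)=1$.

By an \emph{odd extension} of a totally real number field $F$ we mean a
totally real number field $L\supseteq F$ with $[L:F]$ odd. An odd extension of
an odd extension is odd. Thus finitely many existence statements, each valid
in an odd extension, can be applied one after another, and we shall do so
without comment. If $G\in\oo_F[X]$ is monic of odd degree and $\sigma(G)$ has
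only real roots for every embedding $\sigma:F\to\rr$, then some root of $G$
generates an odd extension of $F$: take a root of an irreducible factor of odd
degree.

Define the Dickson polynomials $D_n,E_n\in\zz[X,Y]$ by
\[
D_n(s+t,st)=s^n+t^n,\qquad E_n(s+t,st)=\frac{s^n-t^n}{s-t}.
\]
We have $D_0=2$. For $n\geq1$, the polynomial $D_n$ is monic of degree $n$ in
$X$ and congruent to $X^n$ modulo $Y$. Moreover,
\begin{equation}\label{E:dickson}
D_n(2r\cos\vartheta,r^2)=2r^n\cos n\vartheta,\qquad
4Y^n-D_n^2=(4Y-X^2)E_n^2.
\end{equation}

By Kronecker's Theorem \cite{Kro57}, a totally real algebraic integer of house
at most $2$ has the form $\zeta+\zeta^{-1}$ for a root of unity $\zeta$. In an
odd extension, the order of $\zeta$ is severely restricted.

\begin{lem}\label{L:cyclotomic}
Let $K$ be a totally real number field, $\zeta$ a root of unity of order $m$,
$x=\zeta+\zeta^{-1}$, and $p$ a prime not dividing $2\Delta_K$.
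\begin{enumerate}[(1)]
\item If $x$ lies in an odd extension of $K$ and $p\mid m$, then
$p\equiv3\bmod4$ and $m\in\{p^j,2p^j\}$ for some $j\geq1$. In this case
$4-x^2$ has valuation $2/\varphi(p^j)$ at all primes above $p$, and valuation
$0$ at all other primes.
\item If $x$ lies in an odd extension $L$ of $K$ and $p(4-x^2)$ is a non-zero
square in $L$, then $p\mid m$.
\item If $p\equiv3\bmod4$ and $m=p^j$ with $j\geq1$, then $F(x)$ is an odd
extension of $F$ for every totally real number field $F$, and $p(4-x^2)$ is a
square in $\qq(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $4-x^2=-(\zeta-\zeta^{-1})^2=(1-\zeta^2)(1-\zeta^{-2})$.

(1) Write $m=p^jm'$ with $p\nmid m'$, and let $\zeta'=\zeta^{p^j}$. The prime
$p$ is unramified in $K(\zeta')$ and totally ramified in $\qq(\zeta^{m'})$, so
\[
\varphi(p^j)\,[K(\zeta'):K]=[K(\zeta):K]=2[K(x):K]\equiv2\bmod4.
\]
Hence $p\equiv3\bmod4$ and $[K(\zeta'):K]$ is odd. As $K$ is totally real, the
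latter forces $m'\leq2$. The statement on valuations follows because $\zeta^2$
has order $p^j$.

(2) Here $\zeta$ is not real and $\sqrt{-p}\in L(\zeta)$. Since
$[L(\zeta):K(\zeta)]=[L:K(x)]$ is odd, we get $\sqrt{-p}\in K(\zeta)$. Thus $p$
ramifies in $K(\zeta)$, and $p\mid m$.

(3) The field $\qq(x)$ is totally real and Galois of odd degree
$\varphi(p^j)/2$. The number $(\zeta-\zeta^{-1})\sqrt{-p}$ is a real element of
$\qq(\zeta)$ with square $p(4-x^2)$.
\end{proof}

We shall rely on two deep results. The first is a form of the negative
solution of Hilbert's tenth problem.

\begin{thm}[Davis--Putnam--Robinson--Matiyasevich, \cite{Mat70}]\label{T:DPRM}
There is a polynomial $P_0\in\zz[U_0,U_1,\dots,U_\nu]$ such that the set of
$u_0\in\zz$ for which $P_0(u_0,U_1,\dots,U_\nu)$ has a zero in $\zz^\nu$ is not
computable.
\end{thm}

The second goes back to Vinogradov and van der Corput. In the form given here
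it is a special case of \cite[Corollary~1.7]{GT10}.

\begin{thm}\label{T:GT}
Let $\psi_1,\psi_2,\psi_3:\zz^2\to\zz$ be affine-linear forms whose linear
parts are pairwise linearly independent. Assume that no prime divides all
values of $\psi_1\psi_2\psi_3$. Then there is $c>0$ such that, for convex
bodies $C\subseteq[-N,N]^2$ on which the $\psi_i$ are positive, the number of
points of $C\cap\zz^2$ at which all three forms are prime is
$(c\operatorname{area}(C)+o(N^2))/\log^3N$ as $N\to\infty$.
\end{thm}

\begin{cor}\label{C:primes}
Let $u\in\zz$ and $1\leq\alpha<\beta\leq2$. For all large $N$ there are primes
$\alpha N<p<p'<p''<\beta N$, all congruent to $3$ modulo $4$, with
$p-2p'+p''=4u$.
\end{cor}

\begin{proof}
Take $\psi_1=4n_1+3$, $\psi_2=4n_2+3$ and $\psi_3=4u+2\psi_2-\psi_1$. These are
always congruent to $3$ modulo $4$. Modulo an odd prime we can arrange that
$\psi_2\equiv1$ and $\psi_1\not\equiv0,4u+2$, and then no $\psi_i$ vanishes. The
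region $\alpha N\leq\psi_1\leq\psi_2\leq\psi_3\leq\beta N$ has area $\gg N^2$,
and its boundary contains only $O(N)$ lattice points.
\end{proof}

\section{Algebraic integers of odd degree}\label{S:odd}

R.~M.~Robinson \cite{RRob62}, refining the theorem of Fekete and Szeg\H o
\cite{FS55}, proved that an interval of length greater than $4$ contains
infinitely many full sets of conjugate algebraic integers. Ennola \cite{Enn75}
showed that all large degrees occur, and far-reaching versions over number
fields are due to Cantor \cite{Can80} and Rumely \cite{Rum13}. We need
congruence conditions and control of the degree at the same time, so we give
direct proofs. They follow Robinson's idea of correcting the coefficients of a
Chebyshev polynomial one at a time.

For $f\in\cc[t]$, let $\bar f$ be the polynomial with complex conjugate
coefficients.

\begin{lem}\label{L:exp}
Let $A>0$ and $0<\theta<1$, and let $n$ be sufficiently large in terms of $A$
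and $\theta$. Let $g_1,\dots,g_n\in\cc$ satisfy $|g_j|\leq A\theta^j$, and let
$f(t)=1+f_1t+\dots+f_nt^n$ be the $n$th Taylor polynomial of
$\exp(g_1t+\dots+g_nt^n)$. Then for every integer $N>n$, all roots of
$t^Nf(1/t)\pm\bar f(t)$ lie on the unit circle.
\end{lem}

\begin{proof}
Fix $s$ with $1<s<1/\theta$ and put $C=A\theta s/(1-\theta s)$. For $|t|\leq s$
the exponential has absolute value between $e^{-C}$ and $e^C$. By Cauchy's
estimates, it differs from $f$ by at most $e^Cs^{-n}/(s-1)$ on $|t|\leq1$. So
for large $n$, neither $f$ nor $\bar f$ has a zero in the closed unit disc.

The function $t^Nf(1/t)/\bar f(t)$ is then holomorphic on this disc, has
absolute value $1$ on its boundary, and vanishes at $0$. By the maximum
principle, $H(t)=t^Nf(1/t)\pm\bar f(t)$ has no root with $|t|<1$. Since
$t^N\bar H(1/t)=\pm H(t)$, it has no root with $|t|>1$ either.
\end{proof}

The point of this parametrization is that $f_j-g_j$ is a polynomial in
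$g_1,\dots,g_{j-1}$ with rational coefficients. Hence the $f_j$ can be adjusted
successively.

\begin{prop}\label{P:FS}
Let $F$ be a totally real number field and $\mf a\subseteq\oo_F$ a non-zero
ideal. For each embedding $\sigma:F\to\rr$ let
$J_\sigma=[c_\sigma-2r_\sigma,c_\sigma+2r_\sigma]$ with $r_\sigma>0$, and assume
that $\prod_\sigma r_\sigma>\Nm\mf a$.

Then there exist an odd extension $L/F$ and $u\in\mf a\oo_L$ such that
$\tau(u)\in J_{\tau|_F}$ for every embedding $\tau:L\to\rr$. If $\mf a=\oo_F$,
then $u$ can be chosen coprime to any given positive integer $M$.
\end{prop}

\begin{proof}
Let $d=[F:\qq]$, and view $F$ inside $\rr^d$. Choose $c$ such that every point
of $\rr^d$ is within distance $c$ of $\oo_F$ in the maximum norm, and put
$C_F=c^d\sqrt{\Delta_F}$. We first observe that a box
$\prod_\sigma[b_\sigma-s_\sigma,b_\sigma+s_\sigma]$ meets every coset of a
non-zero ideal $\mf b$, provided that $\prod_\sigma s_\sigma\geq C_F\Nm\mf b$.
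Indeed, Minkowski's Theorem gives $0\neq\gamma\in\mf b$ with
$|\sigma(\gamma)|\leq s_\sigma/c$ for all $\sigma$, and the box meets every
translate of $\gamma\oo_F$.

Put $M=1$ if no $M$ is given. Apply Lemma~\ref{L:exp} with $A=MC_F^{1/d}$,
$\theta=(\Nm\mf a/\prod_\sigma r_\sigma)^{1/d}$ and a large odd $n$. For each
$\sigma$ we shall choose real numbers $g_{\sigma,j}$ with
$|g_{\sigma,j}|\leq A\theta^j$. Let $f_\sigma(t)=\sum_jf_{\sigma,j}t^j$ be the
resulting polynomial, and set
\[
G_\sigma(X)=\sum_{j=0}^nf_{\sigma,j}\,r_\sigma^j\,D_{n-j}(X-c_\sigma,r_\sigma^2).
\]
This is a monic polynomial of degree $n$ with
\[
G_\sigma\bigl(c_\sigma+r_\sigma(t+t^{-1})\bigr)
=r_\sigma^nt^{-n}\bigl(t^{2n}f_\sigma(1/t)+f_\sigma(t)\bigr).
\]
Whatever the choice, all roots of $G_\sigma$ therefore lie in $J_\sigma$.

The coefficient of $X^{n-j}$ in $G_\sigma$ equals $r_\sigma^jg_{\sigma,j}$
(twice this if $j=n$) plus a function of $g_{\sigma,1},\dots,g_{\sigma,j-1}$.
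Once the earlier choices have been made, the vector of these coefficients can
thus be moved freely in a box with $s_\sigma=A\theta^jr_\sigma^j$. As
$\prod_\sigma s_\sigma=C_F\Nm(M\mf a^j)$, we can make it lie in any prescribed
coset of $M\mf a^j$.

In this way we obtain $G=X^n+a_1X^{n-1}+\dots+a_n\in\oo_F[X]$ with
$\sigma(G)=G_\sigma$ for all $\sigma$ and $a_j\in\mf a^j$ for all $j$. If
$\mf a=\oo_F$, we can also arrange that $a_n\equiv1\bmod M$. Let $u$ be a root
of $G$ generating an odd extension $L$. From $a_j\in\mf a^j$ we get
$v_{\mf p}(u)\geq v_{\mf p}(\mf a)$ at every prime, i.e.\ $u\in\mf a\oo_L$. The
last claim holds because $u$ divides $a_n$.
\end{proof}

The same method, applied on a circle, gives a kind of partition of unity.

\begin{prop}\label{P:partition}
Let $F$ be a totally real number field and $N_1,N_2,N_3$ pairwise coprime
positive integers. There exist an odd extension $L/F$ and
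$a_1,a_2,a_3\in\oo_L$ such that $a_1^2+a_2^2+a_3^2=72$ and every prime of $L$
which divides $N_i$ also divides $a_i$.
\end{prop}

\begin{proof}
Let $\omega$ be a primitive cube root of unity and $N=N_1N_2N_3$. Take
$n=2m+1$ large and divisible by $3$. Apply Lemma~\ref{L:exp} with $A=N$ and
$\theta=1/2$ to polynomials $f$ of degree at most $m$, and write $c_j=2^jf_j$.
A closed disc of radius $N$ meets every coset of $N\zz[\omega]$. So we can choose
$g_1,\dots,g_m$ successively in such a way that $c_j\in\zz[\omega]$ and
\[
c_j\equiv\binom nj(-2\omega^i)^j\bmod N_i\qquad(0\leq j\leq m,\ i=1,2,3).
\]
Consider the monic polynomial
\[
G(Z)=\sum_{j=0}^m\bigl(c_jZ^{n-j}-2^{n-2j}\bar c_jZ^j\bigr)\in\zz[\omega][Z].
\]
Since $n$ is odd and $\omega^n=1$, we have
$-2^{n-2j}\bar c_j\equiv\binom nj(-2\omega^i)^{n-j}\bmod N_i$. Hence
$G\equiv(Z-2\omega^i)^n\bmod N_i$. Moreover,
$G(2t)=2^n\bigl(t^nf(1/t)-\bar f(t)\bigr)$, so all roots of $G$ and of $\bar G$
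have absolute value $2$.

Let $z$ be a root of $G$ of odd degree over $F(\omega)$, and put
$F_1=F(\omega,z)$. Every conjugate $z'$ of $z$ satisfies $\overline{z'}=4/z'$.
Thus complex conjugation preserves $F_1$ and commutes with all its embeddings.
Its fixed field $L$ is therefore totally real, and
$[L:F]=[F_1:F(\omega)]$ is odd. Put
\[
a_i=(\omega^{-i}z-\omega^i\bar z)\sqrt{-3}\in\oo_L .
\]
Then $a_i^2=-3(\omega^{-2i}z^2+\omega^{2i}\bar z^2-8)$, and these three numbers
add up to $72$. Modulo every prime of $F_1$ dividing $N_i$ we have
$z\equiv2\omega^i$. This set of primes is stable under complex conjugation, so
also $\bar z\equiv2\omega^{-i}$, and $a_i\equiv0$.
\end{proof}

\section{Sums of squares and bounded systems}\label{S:squares}

We first show that denominators of a special kind can be removed in an odd
extension. By the \emph{tails} of a sum $w_1^2+\dots+w_k^2$ we mean the sums
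$w_i^2+\dots+w_k^2$ for $1\leq i\leq k$.

\begin{lem}\label{L:denominators}
Let $F$ be a totally real number field, $\beta\in\oo_F$ totally positive, and
$R=\oo_F[1/\beta]$. Assume that $2\in R^\times$ and that
$\beta=w_1^2+\dots+w_k^2$, where all $w_i$ lie in $R$ and all tails lie in
$R^\times$. Then $4^{k-1}\beta$ is a sum of $k$ squares in $\oo_L$ for some odd
extension $L/F$.
\end{lem}

\begin{proof}
We use induction on $k$. If $k=1$, then $w_1$ is already integral. Let $k>1$
and $\beta'=\beta-w_1^2$; this is a totally positive unit of $R$. Choose
$n=2m+1$ so large that $b=2w_1\beta^m$ lies in $\beta\oo_F$. For every embedding
$\sigma$ we have $|\sigma(b)|<2\sigma(\beta)^{n/2}$. By \eqref{E:dickson}, the
polynomial $D_n(X,\sigma(\beta))-\sigma(b)$ thus has $n$ real roots, all of
absolute value less than $2\sigma(\beta)^{1/2}$.

Let $y$ be a root of $D_n(X,\beta)-b$ generating an odd extension $F'$. The
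algebraic integer $\gamma=4\beta-y^2$ is totally positive, and
\eqref{E:dickson} gives
\[
\gamma\,E_n(y,\beta)^2=4\beta^n-b^2=4\beta^{2m}\beta'.
\]
The right-hand side is a unit of $R'=\oo_{F'}[1/\beta]$, so $\gamma$ and
$E_n(y,\beta)$ are units of $R'$. On the other hand, $y^n\equiv0\bmod\beta$, so
every prime dividing $\beta$ divides $\gamma$. Hence $R'=\oo_{F'}[1/\gamma]$.

With $\varepsilon=2\beta^m/E_n(y,\beta)\in R'^\times$ we have
$\gamma=(\varepsilon w_2)^2+\dots+(\varepsilon w_k)^2$, and all tails of this
sum are units of $R'$. By induction, $4^{k-2}\gamma$ is a sum of $k-1$ integral
squares in an odd extension of $F'$. It remains to note that
$4^{k-1}\beta=(2^{k-2}y)^2+4^{k-2}\gamma$.
\end{proof}

\begin{thm}\label{T:twelve}
Let $F$ be a totally real number field and $\alpha\in\oo_F$ totally positive.
Then $96^2\alpha$ is a sum of twelve squares in $\oo_L$ for some odd extension
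$L/F$.
\end{thm}

\begin{proof}
Call a representation $2\alpha=w_1^2+\dots+w_4^2$ \emph{good at} a prime
$\mf p$ if the $w_i$ are integral at $\mf p$ and the four tails are units at
$\mf p$. A representation over $F$ with $w_4\neq0$ is good at all but finitely
many primes.

For any finite set $S$ of primes not dividing $2\alpha$, there is a
representation over $F$ with $w_4\neq0$ which is good at all primes in $S$. To
see this, we may assume that $S\neq\emptyset$. For $\mf p\in S$, the unit
$2\alpha$ is a sum of two integral squares in the completion $F_{\mf p}$, and
one of them is a unit. This gives a good representation over $F_{\mf p}$ with
$w_1=w_2=0$. Being good is an open condition. The smooth affine quadric
$\sum W_i^2=2\alpha$ has an $F$-point by the Hasse--Minkowski Theorem, so it is
rational and satisfies weak approximation. This proves the claim.

Now choose three representations in turn, all with $w_4\neq0$. Let $N_i$ be the
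product of the rational primes lying below some $\mf p\nmid2\alpha$ at which
the $i$th representation is not good. We require the $i$th representation to be
good at all $\mf p\nmid2\alpha$ which divide $N_1\cdots N_{i-1}$. Then
$N_1,N_2,N_3$ are pairwise coprime. Let $a_1,a_2,a_3$ be given by
Proposition~\ref{P:partition}, and put $\beta_i=2\alpha a_i^2$.

If $a_i\neq0$, then every prime dividing $2\alpha N_i$ divides $\beta_i$.
Hence the $i$th representation, multiplied by $a_i^2$, satisfies the hypotheses
of Lemma~\ref{L:denominators} for $\beta_i$. So in a suitable odd extension,
each $64\beta_i$ is a sum of four integral squares. Finally,
$64(\beta_1+\beta_2+\beta_3)=64\cdot144\alpha=96^2\alpha$.
\end{proof}

\begin{defi}
A \emph{bounded system} $\Sigma$ consists of a positive integer $B$ and
finitely many conditions $f=0$ or $f\geq0$, where $f\in\zz[X_1,\dots,X_n]$. A
\emph{solution} of $\Sigma$ in a totally real number field $F$ is a tuple in
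$\oo_F^n$, with entries of house at most $B$, which satisfies all the
conditions under every embedding $F\to\rr$. The \emph{size} of $\Sigma$ is the
maximum of $n$, the number of conditions, and their degrees.
\end{defi}

Note that the size depends neither on $B$ nor on the magnitude of the
coefficients. The last step of the next proof adapts a classical device for
merging linear equations in non-negative integers, due to Mathews
\cite{Mat97}.

\begin{prop}\label{P:oneform}
From a bounded system $\Sigma$ one can compute a positive definite quadratic
form $Q$ over $\zz$ and a positive integer $a$ such that, for every totally
real number field $F$:
\begin{enumerate}[(1)]
\item if $a\in Q(\oo_F)$, then $\Sigma$ has a solution in $F$;
\item if $\Sigma$ has a solution in $F$, then $a\in Q(\oo_L)$ for some odd
extension $L/F$.
\end{enumerate}
The rank of $Q$ is bounded in terms of the size of $\Sigma$.
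\end{prop}

\begin{proof}
We modify $\Sigma$ in several steps. After each step, an integral solution of
the new system yields one of the old system in the same field, and an integral
solution of the old system yields one of the new system in an odd extension.

First add the conditions $B^2-X_i^2\geq0$. Then replace each inequality
$f\geq0$ by an equation $96^2f=Y_1^2+\dots+Y_{12}^2$ in new unknowns; this is
permissible by Theorem~\ref{T:twelve}. We now have a system of equations whose
real solutions lie in a computable ball, and this will remain so.

Next, introduce new unknowns for the monomials, so that all equations have
degree at most $2$. Homogenize them to degree $2$ using a new unknown $X_0$, and
add the equation $X_0^2=1$. A solution has $X_0=\pm1$, and after multiplication
by $X_0$ it solves the previous system. Denote all the unknowns again by $X_i$,
and compute a positive integer $C$ such that $\sum X_i^2\leq C$ for all real
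solutions. By Theorem~\ref{T:twelve}, we may add the equation
\[
96^2\sum X_i^2+Z_1^2+\dots+Z_{12}^2=96^2C .
\]
Each equation now sets a quadratic form equal to an integer, and the last form
is positive definite in all the unknowns.

It remains to merge two equations $Q=a$ and $Q_1=b$, with $Q$ positive definite
and $a>0$, into one equation of the first type. Compute a positive integer $c$
such that $|b|\leq c$ and $|Q_1|\leq cQ$ on real vectors. Put
\[
N=2c(a+1)+1,\qquad Q'=NQ+Q_1,\qquad a'=Na+b.
\]
Then $Q'\geq NQ/2$ is positive definite and $a'>0$. A common solution of the two
equations satisfies $Q'=a'$. Conversely, suppose that $Q'(x)=a'$ for a vector
$x$ over $\oo_F$. In every real embedding we have $Q(x)\leq2a+1$, and hence
$|Q_1(x)-b|\leq2c(a+1)<N$. So the algebraic integer $Q(x)-a=(b-Q_1(x))/N$ has
house less than $1$, and it vanishes. Thus $Q(x)=a$ and $Q_1(x)=b$.

The number of unknowns introduced is bounded in terms of the size of $\Sigma$.
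\end{proof}

\section{Comparing norms}\label{S:norms}

Our next aim is to express the inequality $\|r\|>1$, for a totally positive
number $r$, by a bounded system. If it holds, Proposition~\ref{P:FS} provides an
algebraic integer $y\neq0$ with $|y|\leq2r$ in all embeddings. Conversely,
Fekete's discriminant argument \cite{Fek23} shows that such a $y$ of relative
degree $d$ forces $\log\|r\|\geq-O(d^{-1}\log d)$. We shall remove the error term
by prescribing small positive valuations $1/e_1$ and $1/e_2$ of $y$ above two
primes. This gains at least $1/e_1+1/e_2$, while it forces $d\geq e_1e_2$. The
gain then exceeds the error, however large $e_1$ and $e_2$ are.

Fix a totally real number field $K$. Choose primes $q_1,q_2$ not dividing
$\Delta_K$ such that
\[
q_1\geq7,\qquad q_1\equiv3\bmod4,\qquad q_2\equiv-1\bmod2q_1(q_1-1),
\]
and put $M=q_1q_2$. Then $q_2\equiv3\bmod4$, and both $q_2$ and $(q_2-1)/2$ are
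congruent to $-1$ modulo $q_1(q_1-1)$. Consequently, for all $j_1,j_2\geq1$,
\begin{equation}\label{E:coprime}
e_1=\varphi(q_1^{j_1})/2\quad\text{and}\quad e_2=\varphi(q_2^{j_2})/2
\quad\text{are coprime and at least $3$.}
\end{equation}

For algebraic integers $\alpha,\beta$, write $\alpha\dv\beta$ if
$v_{\mf p}(\alpha)\leq v_{\mf p}(\beta)$ for all primes $\mf p$ dividing $M$. The
following lemma is modelled on the usual Diophantine definition of the non-zero
elements of a ring of integers, cf.\ \cite{DL78}. What matters here is that the
auxiliary unknowns stay bounded.

\begin{lem}\label{L:divisibility}
Let $F$ be a totally real number field and $\alpha,\beta\in\oo_F$.
\begin{enumerate}[(1)]
\item If $(1+Ms)\beta=w\alpha$ for some algebraic integers $s,w$, then
$\alpha\dv\beta$.
\item Suppose that $\alpha\neq0$, that $\alpha\dv\beta$, and that $\alpha,\beta$
have house at most $B_0\geq1$. Then there are such $s,w$ of house at most $3MB_0$
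in an odd extension of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $1+Ms$ is coprime to $M$. For (2), let $\mf a$ be the
largest divisor of $\alpha\oo_F$ which is coprime to $M$, and choose
$t_0\in\mf a$ with $t_0\equiv1\bmod M$. Apply Proposition~\ref{P:FS} to the ideal
$M\mf a$, with $c_\sigma=-\sigma(t_0)$ and $r_\sigma=\frac32M|\sigma(\alpha)|$.
We obtain $t=t_0+u\in\mf a\oo_L$ such that $t\equiv1\bmod M$ and
$|\tau(t)|\leq3M|\tau(\alpha)|$ for all embeddings $\tau$ of $L$. Then
$s=(t-1)/M$ and $w=t\beta/\alpha$ are integral and have house at most $3MB_0$.
\end{proof}

In a bounded system, we shall use $f\dv g$ as an abbreviation for the equation
$(1+MS)g=Wf$, with new unknowns $S$ and $W$ each time.

\begin{prop}\label{P:norms}
For $1\leq j\leq l$ let $r_j=f_j/g_j$, where $f_j,g_j\in\zz[X_1,\dots,X_k]$ are
positive on $[-2,2]^k$. One can compute a bounded system $\Sigma$, whose unknowns
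include $X_1,\dots,X_k$, with the following properties.
\begin{enumerate}[(1)]
\item In every solution of $\Sigma$ in an odd extension of $K$, the values
$x=(x_1,\dots,x_k)$ of these unknowns have the form $x_i=\zeta_i+\zeta_i^{-1}$
with roots of unity $\zeta_i$, and $\|r_j(x)\|>1$ for all $j$.
\item Let $x_i=\zeta_i+\zeta_i^{-1}$, where $\zeta_i$ has prime order
$p_i\equiv3\bmod4$ with $p_i\nmid M\Delta_K$. If $\|r_j(x)\|>1$ for all $j$, then
$x$ extends to a solution of $\Sigma$ in an odd extension of $K$.
\end{enumerate}
The size of $\Sigma$ is bounded in terms of $k$, $l$ and the degrees of the
$f_j$ and $g_j$, independently of $K$.
\end{prop}

\begin{proof}
Write $\Pi=(4-Z_1^2)(4-Z_2^2)$. The conditions of $\Sigma$ are
\begin{align}
&X_i^2\leq4,\qquad 4-X_i^2\dv1&&(1\leq i\leq k),\label{E:sysX}\\
&Z_i^2\leq4,\qquad q_i(4-Z_i^2)=W_i^2,\qquad\Pi\dv M&&(i=1,2),\label{E:sysZ}\\
&g_j^2Y_j^2\leq4f_j^2,\qquad\Pi\dv Y_j,\qquad Y_j\dv\Pi&&(1\leq j\leq l).
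\label{E:sysY}
\end{align}
Compute an integer $B_0\geq M$ such that $2r_j\leq B_0$ on $[-2,2]^k$ for all
$j$, and take $B=3MB_0$. The claim about the size is clear.

(1) Consider a solution in an odd extension of $K$, and denote the values of the
unknowns by the corresponding lower case letters. By Kronecker's Theorem,
$x_i=\zeta_i+\zeta_i^{-1}$. The order of $\zeta_i$ is coprime to $M$, by
\eqref{E:sysX} and Lemma~\ref{L:cyclotomic}(1). Hence $q_1$ and $q_2$ are
unramified in $F=K(x_1,\dots,x_k)$.

The condition $\pi\dv M$ shows that $\pi\neq0$. By \eqref{E:sysZ}, Kronecker's
Theorem and Lemma~\ref{L:cyclotomic}(1),(2), there are $e_1,e_2$ as in
\eqref{E:coprime} such that $v_{\mf p}(\pi)=1/e_i$ for all $\mf p\mid q_i$. Fix
$j$, and write $y=y_j$, $r=r_j(x)\in F$ and $d=[F(y):F]$. By \eqref{E:sysY},
\begin{equation}\label{E:valuation}
v_{\mf p}(y)=1/e_i\qquad\text{for all }\mf p\mid q_i,\quad i=1,2.
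\end{equation}
As $q_i$ is unramified in $F$, every ramification index of $F(y)/F$ above $q_i$
is divisible by $e_i$. Therefore $e_i\mid d$, and $d\geq e_1e_2$ by
\eqref{E:coprime}.

Let $\delta\in\oo_F\setminus\{0\}$ be the discriminant of the minimal polynomial
of $y$ over $F$, and put $\gamma=q_1^{1/e_1}q_2^{1/e_2}$. By
\eqref{E:valuation}, all conjugates of $y$ are divisible by $\gamma$ in the ring
of algebraic integers. Hence $\|\delta\|\geq\gamma^{d(d-1)}$.

For an upper bound, fix $\sigma:F\to\rr$. The images $\eta_1,\dots,\eta_d$ of $y$
under the extensions of $\sigma$ lie in $[-2\sigma(r),2\sigma(r)]$. Their
Vandermonde determinant equals the determinant with rows
\[
\bigl(1,\ D_1(\eta_h,\sigma(r)^2),\ \dots,\ D_{d-1}(\eta_h,\sigma(r)^2)\bigr),
\qquad1\leq h\leq d.
\]
By \eqref{E:dickson}, the entries of the column of degree $n$ have absolute value
at most $2\sigma(r)^n$. Hadamard's inequality gives
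$|\sigma(\delta)|\leq(4d)^d\sigma(r)^{d(d-1)}$. Comparing the two bounds, we find
\[
\log\|r\|\geq\frac{\log q_1}{e_1}+\frac{\log q_2}{e_2}-\frac{\log4d}{d-1}.
\]
The last fraction decreases with $d$. Using $d\geq e_1e_2\geq9$ and $e_i\geq3$,
we get
\[
\frac{\log4d}{d-1}
\leq\frac98\cdot\frac{\log2e_1+\log2e_2}{e_1e_2}
\leq\frac98\cdot\frac{\log6}{3}\Bigl(\frac1{e_1}+\frac1{e_2}\Bigr)
<\frac1{e_1}+\frac1{e_2}.
\]
Since $\log q_i>1$, it follows that $\|r\|>1$.

(2) Let $z_i=\xi_i+\xi_i^{-1}$, where $\xi_i$ has order $q_i^n$. By
Lemma~\ref{L:cyclotomic}(3), the field $F=K(x_1,\dots,x_k,z_1,z_2)$ is an odd
extension of $K$ and contains suitable $w_1,w_2$. The number $\pi$ is totally
positive, and with $e_i=\varphi(q_i^n)/2$ we have
$\|\pi\|=q_1^{1/e_1}q_2^{1/e_2}$. Choose $n$ so large that $\|\pi\|<\|r_j(x)\|$ for
all $j$.

Proposition~\ref{P:FS}, applied with $\mf a=\oo_F$, $c_\sigma=0$ and
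$r_\sigma=\sigma(r_j(x)/\pi)$, gives an algebraic integer $u_j$ in an odd extension
which is coprime to $M$ and satisfies $|u_j|\leq2r_j(x)/\pi$ in all embeddings. Put
$y_j=\pi u_j$. Now all the relations in \eqref{E:sysX}--\eqref{E:sysY} hold. Both
sides of each divisibility relation are non-zero and have house at most $B_0$. So
Lemma~\ref{L:divisibility}(2) supplies the remaining unknowns.
\end{proof}

\section{Undecidability of ISTR}\label{S:undecidable}

For $0<\rho<1$ and a root of unity $\zeta$ of order $m$, put
\begin{equation}\label{E:lambda}
\lambda_\rho(m)=\frac1{\varphi(m)}\sum_{d\mid m}\mu(m/d)\log(1-\rho^d).
\end{equation}
If $\rho$ is rational, then $\lambda_\rho(m)=\log\|1-\rho\zeta\|$. This follows by
M\"obius inversion from $\prod_{\xi^d=1}(1-\rho\xi)=1-\rho^d$.

\begin{lem}\label{L:lambda}\
\begin{enumerate}[(1)]
\item Let $\rho\leq1/4$, let $m_0$ be the product of the primes dividing $m$, and
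let $s=m/m_0$. Then
$\frac12\rho^s\leq-\mu(m_0)\varphi(m)\lambda_\rho(m)\leq2\rho^s$.
\item If $m$ is a product of at most $k$ distinct primes, each at least $p$, then
\[
\Bigl|\lambda_\rho(m)-\frac{\mu(m)\log(1-\rho)}{\varphi(m)}\Bigr|
\leq2^k\,|\log(1-\rho^p)|.
\]
\item If $p<p'$ are primes, then $\lambda_\rho(p')<\lambda_\rho(p)$. If moreover
$p'\leq2p$, then $\lambda_\rho(p)<3\lambda_\rho(p')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) With $t=\rho^s\leq1/4$, the middle quantity equals
$-\sum_{d\mid m_0}\mu(d)\log(1-t^d)$. The term with $d=1$ lies between $t$ and
$4t/3$. The other terms contribute at most $\frac43\sum_{d\geq2}t^d\leq4t/9$ in
absolute value.

(2) In \eqref{E:lambda} there are fewer than $2^k$ terms with $d>1$, and each of
them has $d\geq p$.

(3) We have $\lambda_\rho(p)=h(p)/(p-1)$, where
$h(t)=\log\bigl((1-\rho^t)/(1-\rho)\bigr)$ is increasing and strictly concave with
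$h(1)=0$. Concavity gives the first claim. For the second,
$\lambda_\rho(p)/\lambda_\rho(p')<(p'-1)/(p-1)\leq3$.
\end{proof}

By part (2), these numbers give access to products of distinct shifted primes.
We therefore rewrite Diophantine equations in such terms. Call a polynomial
\emph{multilinear} if it has degree at most $1$ in each variable.

\begin{lem}\label{L:multilinear}
Let $P\in\zz[U_1,\dots,U_\nu]$ have degree at most $\delta$, where
$\nu,\delta\geq1$, and put $k=3\nu\delta$. One can compute a set $\mathcal H$ of at
most $k$ multilinear polynomials in $\zz[V_1,\dots,V_k]$ such that:
\begin{enumerate}[(1)]
\item if $\mathcal H$ has a common zero $(p_1-1,\dots,p_k-1)$ with primes
$p_i\equiv3\bmod4$, then $P$ has a zero in $\zz^\nu$;
\item if $P$ has a zero in $\zz^\nu$, then $\mathcal H$ has such common zeros with
$p_1<\dots<p_k\leq2p_1$ and with $p_1$ arbitrarily large.
\end{enumerate}
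\end{lem}

\begin{proof}
Replace each power $U_i^e$ in $P$ by a product $U_{i,1}\cdots U_{i,e}$ of new
variables, and add the equations $U_{i,j}=U_{i,j+1}$ for $1\leq j<\delta$. This
gives a multilinear system in $\nu\delta$ variables, which is solvable in $\zz$ if
and only if $P=0$ is. Substitute $(V_{3h-2}-2V_{3h-1}+V_{3h})/4$ for the $h$th
variable and clear denominators. The resulting polynomials are still multilinear.

Part (1) holds because the substituted expressions are integers when all
$V_i\equiv2\bmod4$. For (2), divide $[1,2]$ into $\nu\delta$ consecutive intervals.
Apply Corollary~\ref{C:primes} to the $h$th interval and the $h$th coordinate of
an integer solution, using the same large $N$ for all $h$.
\end{proof}

\begin{thm}\label{T:main}
There is an algorithm which, given a totally real number field $K$ and a
polynomial $P\in\zz[U_1,\dots,U_\nu]$, produces a positive definite quadratic form
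$Q$ over $\zz$ and a positive integer $a$ such that:
\begin{enumerate}[(1)]
\item $a\notin Q(\oo_K)$;
\item $a\in Q(\oo_L)$ for some odd extension $L/K$ if and only if $P$ has a zero in
$\zz^\nu$;
\item the rank of $Q$ is bounded in terms of $\nu$ and the degree of $P$ alone.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k$ and $\mathcal H$ be as in Lemma~\ref{L:multilinear}, and put
$\mathcal G=\{1\pm2H\mid H\in\mathcal H\}$. At an integer point, every
$G\in\mathcal G$ takes a non-zero value, and all these values are positive if and
only if all $H\in\mathcal H$ vanish.

\smallskip
\emph{The quantities to be compared.}
For $I\subseteq\{1,\dots,k\}$ and rational $0<\rho<1$, define
$R_{I,\rho}\in\qq[X_1,\dots,X_k]$ by
\[
R_{I,\rho}(t_1+t_1^{-1},\dots,t_k+t_k^{-1})
=\prod_{\varepsilon\in\{\pm1\}^k}\Bigl(1-\rho\prod_{i\in I}t_i^{\varepsilon_i}\Bigr).
\]
This makes sense because the right-hand side is invariant under each
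$t_i\mapsto t_i^{-1}$. The degree of $R_{I,\rho}$ is bounded in terms of $k$. It is
positive on $[-2,2]^k$, since for $|t_i|=1$ the factors belonging to $\varepsilon$
and $-\varepsilon$ are non-zero and complex conjugate.

For $x_i=\zeta_i+\zeta_i^{-1}$, with $\zeta_i$ a root of unity of order $m_i$, put
\[
\Lambda_{I,\rho}=2^{-k}\log\|R_{I,\rho}(x)\|.
\]
If the $m_i$ with $i\in I$ are pairwise coprime, and in particular if
$|I|\leq1$, then $\Lambda_{I,\rho}=\lambda_\rho(\prod_{i\in I}m_i)$. We abbreviate
$\ell_i=\Lambda_{\{i\},1/4}=\lambda_{1/4}(m_i)$. For $G\in\mathcal G$, write
$G=\sum_Ic_I\prod_{i\notin I}V_i$ and set
\[
\Lambda_G=\sum_{I:\,c_I\neq0}(-1)^{|I|+1}\sgn(c_I)\,\Lambda_{I,\,1-2^{-|c_I|}}.
\]
Let $c$ be the largest of all the $|c_I|$, for all $G\in\mathcal G$, and let
$\rho_0=1-2^{-c}$. Compute an integer $T\geq4\Delta_K$ such that
\begin{equation}\label{E:T}
4^k\,|\log(1-\rho_0^t)|<(12t)^{-k}\log2\qquad\text{for all }t\geq T.
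\end{equation}

Suppose that the $m_i$ are distinct primes $p_i$, the smallest being $p_1$, and put
$v_i=p_i-1$. Lemma~\ref{L:lambda}(2) shows that the term of $\Lambda_G$ indexed by
$I$ differs from $c_I\log2/\prod_{i\in I}v_i$ by at most
$2^k|\log(1-\rho_0^{p_1})|$. Hence
\[
\Bigl|\Lambda_G-\frac{G(v_1,\dots,v_k)}{v_1\cdots v_k}\log2\Bigr|
\leq4^k\,|\log(1-\rho_0^{p_1})|.
\]
As $G(v_1,\dots,v_k)$ is a non-zero integer, \eqref{E:T} yields the following:
\begin{equation}\label{E:sign}
\text{if $p_1\geq T$ and all $v_i\leq12p_1$, then }
\sgn\Lambda_G=\sgn G(v_1,\dots,v_k).
\end{equation}

\smallskip
\emph{Construction of $Q$ and $a$.}
Consider the inequalities
\begin{gather}
\ell_k<\dots<\ell_2<\ell_1<3\ell_k,\label{E:order}\\
\ell_i<128\,\Lambda_{\{i\},1/100}\qquad(1\leq i\leq k),\label{E:squarefree}\\
\ell_1<-\Lambda_{\emptyset,1/(16T)},\label{E:large}\\
\Lambda_G>0\qquad(G\in\mathcal G).\label{E:equations}
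\end{gather}
Each of them says that an integral linear combination of the $\Lambda_{I,\rho}$ is
positive. It is thus equivalent to $\|r(x)\|>1$, where $r$ is a quotient of two
products of polynomials $R_{I,\rho}$. The number of inequalities and the number of
factors are bounded in terms of $k$; the coefficients of $P$ and the field $K$
enter only through the values of $\rho$. Clear denominators, let $\Sigma$ be the
bounded system given by Proposition~\ref{P:norms}, and let $(Q,a)$ be obtained
from $\Sigma$ by Proposition~\ref{P:oneform}. Then (3) holds.

\smallskip
\emph{From a representation to a zero of $P$.}
Suppose that $a\in Q(\oo_L)$ for an odd extension $L/K$. Then $\Sigma$ has a
solution in $L$. So there are $x_i=\zeta_i+\zeta_i^{-1}\in L$ satisfying
\eqref{E:order}--\eqref{E:equations}. We determine the orders $m_i$.

By \eqref{E:order}, all $\ell_i$ are positive. By Lemma~\ref{L:lambda}(1), each
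$m_i$ therefore has an odd number of distinct prime factors, and
$\lambda_{1/100}(m_i)>0$. If $m_i$ were not square-free, the same lemma would give
$\ell_i/\lambda_{1/100}(m_i)\geq25^2/4>128$, contrary to \eqref{E:squarefree}. Hence
$m_i$ is square-free, and
\begin{equation}\label{E:ell}
\frac1{8\varphi(m_i)}\leq\ell_i\leq\frac1{2\varphi(m_i)}.
\end{equation}
The right-hand side of \eqref{E:large} is $-\log(1-1/(16T))\leq1/(8T)$, so
$m_i\geq\varphi(m_i)>T\geq4\Delta_K$. Being square-free, $m_i$ thus has a prime
factor $p_i\nmid2\Delta_K$. By Lemma~\ref{L:cyclotomic}(1), we have
$p_i\equiv3\bmod4$ and $m_i\in\{p_i,2p_i\}$. The number of prime factors is odd, so
$m_i=p_i$.

Now \eqref{E:order} and Lemma~\ref{L:lambda}(3) give $p_1<\dots<p_k$. From
$\ell_1<3\ell_k$ and \eqref{E:ell} we get $p_k-1<12(p_1-1)$. Therefore
\eqref{E:sign} applies, and \eqref{E:equations} shows that all $G\in\mathcal G$ are
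positive at $(p_1-1,\dots,p_k-1)$. This point is then a common zero of
$\mathcal H$, and $P$ has an integer zero by Lemma~\ref{L:multilinear}(1).

Moreover, $p_1>4\Delta_K$ ramifies in $\qq(x_1)\subseteq L$ but not in $K$. Hence
$L\neq K$, which proves (1).

\smallskip
\emph{From a zero of $P$ to a representation.}
Suppose that $P$ has an integer zero. Take primes $p_1<\dots<p_k\leq2p_1$ as in
Lemma~\ref{L:multilinear}(2), with $p_1>\max(T,M)$, and let $\zeta_i$ have order
$p_i$. Then \eqref{E:order} holds by Lemma~\ref{L:lambda}(3). By
Lemma~\ref{L:lambda}(1),
\[
\ell_i\leq\frac1{2(p_i-1)}<\frac{128}{200(p_i-1)}\leq128\,\lambda_{1/100}(p_i).
\]
This gives \eqref{E:squarefree}, and also \eqref{E:large} if $p_1$ is large enough.
Finally, \eqref{E:equations} follows from \eqref{E:sign}, as every $G\in\mathcal G$
takes the value $1$ at $(p_1-1,\dots,p_k-1)$. By Proposition~\ref{P:norms}(2), the
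system $\Sigma$ has a solution in an odd extension of $K$. By
Proposition~\ref{P:oneform}(2), $Q$ represents $a$ over the integers of a further
odd extension.
\end{proof}

\begin{cor}\label{C:undecidable}
There is an absolute constant $n_0$ such that the following holds for every
$n\geq n_0$ and every totally real number field $K$. Consider the pairs $(Q,a)$,
where $Q$ is a positive definite form of rank $n$ over $\zz$ and
$a\notin Q(\oo_K)$ is a positive integer.
\begin{enumerate}[(1)]
\item No algorithm decides for all such pairs whether $a\in Q(\oo_L)$ for some odd
extension $L/K$.
\item Among the pairs for which such an $L$ exists, the least possible degree
$[L:K]$ is not bounded by any computable function of $Q$ and $a$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{T:main} to the polynomials $P_0(u_0,U_1,\dots,U_\nu)$ from
Theorem~\ref{T:DPRM}, for $u_0\in\zz$. The ranks of the resulting forms are bounded
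by an absolute constant $n_0$. We can raise the rank to $n$ by adding terms
$(a+1)Y^2$. Indeed, in a representation of $a$ over a totally real field, such a
$Y$ has house less than $1$ and so vanishes. This proves (1).

The coordinates of a totally real solution of $Q=a$ have computably bounded house.
If their degree is bounded as well, we can list all candidates, and test for each
whether it is a solution and generates an odd extension of $K$. A computable bound
on the degree would therefore contradict (1).
\end{proof}

In particular, although ISTR fails for only finitely many integers $a$ when $Q$ is
a fixed positive definite form over $\zz$ of rank at least $5$
\cite[Proposition~3.2]{DKKY}, those which become represented over a totally real
field of odd degree cannot be computed from $Q$.

The result can also be stated for a single ring. Let $\qq^{\mathrm{tr}}$ be the
field of all totally real algebraic numbers, and let $K^{\mathrm{odd}}$ be the fixed
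field of a Sylow $2$-subgroup of $\operatorname{Gal}(\qq^{\mathrm{tr}}/K)$.

\begin{cor}\label{C:ring}
Let $K$ be a totally real number field and $n\geq n_0$. Solvability of one equation
$Q(X_1,\dots,X_n)=a$ in the ring of integers of $K^{\mathrm{odd}}$, where $a\in\zz$
and $Q$ is a positive definite form over $\zz$, is undecidable.
\end{cor}

\begin{proof}
Every finite extension of $K$ inside $K^{\mathrm{odd}}$ is odd. Conversely, if
$L/K$ is odd, then $\operatorname{Gal}(\qq^{\mathrm{tr}}/L)$ contains a Sylow
$2$-subgroup of $\operatorname{Gal}(\qq^{\mathrm{tr}}/K)$. These are all conjugate,
so $L$ embeds into $K^{\mathrm{odd}}$. Now apply Corollary~\ref{C:undecidable}(1).
\end{proof}

\begin{rem}
The parity of the degree is essential to our proof. In an extension of arbitrary
degree, the unknowns $Z_1,Z_2$ in Proposition~\ref{P:norms} may come from roots of
unity whose orders have several odd prime factors. Then $\pi$ is a unit, and nothing
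forces $y$ to have large degree.
\end{rem}

The following problems are not settled by our method.

\begin{quess}\
\begin{enumerate}[(1)]
\item Is it decidable whether a positive definite form over $\zz$ represents a given
integer over the integers of some totally real field, when no condition is imposed
on the degree?
\item What is the least possible $n_0$? The value provided by the proof is very
large. Does undecidability persist for diagonal forms?
\item Given only $Q$, can one decide whether
$Q(\oo_L)\cap\zz=Q(\zz)$ for all totally real fields $L$ of odd degree?
\end{enumerate}
\end{quess}

\end{document}
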